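# Fractional Laplacians on nonsmooth domains: the exact boundary regularity for the μ-transmission theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a classical elliptic pseudodifferential operator of order $m\in\mathbb C$, of type $\mu\in\mathbb C$ and with factorization index $\mu$. On $C^\infty$ domains, Grubb identified the solution space of the homogeneous Dirichlet problem with Hörmander's space $H_p^{\mu(s)}$. We determine on which $C^{1+\alpha}$ domains ($\alpha>0$ arbitrary) this remains true. With $\sigma=s-\operatorname{Re}\mu-1/p$, it is true if and only if $\sigma\le0$ or the normal is a pointwise multiplier in the Besov space $B^\sigma_{p,p}$. The multiplier norm need not be small. For $\sigma p>n-1$ the condition says that the boundary is of class $B^{1+\sigma}_{p,p}$. The result holds also in Hölder–Zygmund spaces. For $(-\Delta)^a$, any $a>0$, on a $C^{1+\tau}$ domain, it gives the range $a-1/p'<s<a+\tau+1/p$.

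## Introduction

Vishik and Eskin solved the Dirichlet problem for elliptic pseudodifferential operators ($\psi$do's) in an interval of Sobolev exponents of length one; see [E81], and [S94] for $p\ne2$. Building on notes of Hörmander, Grubb [G15] treated all higher exponents for operators with the $\mu$-transmission property, and found the exact solution spaces. Hölder–Zygmund spaces followed in [G14]. Both papers assume a $C^\infty$ boundary.

The higher-order results for $C^{1+\tau}$ domains concern even operators of order $2a$, $0<a<1$. Abatangelo and Ros-Oton [AR20] proved for translation invariant operators that $f\in C^{\tau-a}$ implies $u/d^a\in C^\tau$, when $\tau>a$ and $\tau,\tau\pm a\notin\mathbb N$; for $\tau<a$ see [RS17]. Abels and Grubb [AG23] identified the Sobolev solution space for
$$\tau>2a,\qquad 2a\le s<\tau,$$
and [G26] analyzes it further in that range. Recent work on rougher kernels or domains, such as [GR26] and [MY26], deals with low-order regularity. Here we find the boundary regularity that is necessary and sufficient, for the full class of operators in [G15, Theorem 2].

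Let $\Omega$ be a relatively compact open subset, with $C^{1+\alpha}$ boundary, of a $C^\infty$ manifold of dimension $n\ge2$. Restriction to $\Omega$ and extension by zero are denoted $r^+$ and $e^+$. Put $X^s_p=H^s_p$ for $1<p<\infty$, and $X^s_\infty=C^s_*$. As in [G15], $\overline X$ denotes restricted spaces, $\dot X$ supported spaces, and $X^{s+0}=\bigcup_{\varepsilon>0}X^{s+\varepsilon}$.

A properly supported classical $\psi$do $P$ of order $m$, with symbol $\sum\mathfrak p_j$, is of *type* $\mu$ when
$$\partial_x^\beta\partial_\xi^\nu \mathfrak p_j(x,-N)=e^{\pi i(m-2\mu-j-|\nu|)}\partial_x^\beta\partial_\xi^\nu \mathfrak p_j(x,N),\quad x\in\partial\Omega,\tag{1}$$
for all $j,\beta,\nu$, where $N$ is the interior normal at $x$. For elliptic $P$ we assume that $\log \mathfrak p_0(x,\cdot)$ exists on $\mathbb R^n\setminus0$ for $x\in\partial\Omega$; this is automatic if $n>2$. The *factorization index* is
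$$m/2+(\log \mathfrak p_0(x,N)-\log \mathfrak p_0(x,-N))/2\pi i.$$

Following Hörmander's original idea (cf. [G15, Remark 1.9]), we define for $s>\operatorname{Re}\mu-1/p'$
$$X_p^{\mu(s)}(\overline\Omega)=\{u\in\dot X_p^{\operatorname{Re}\mu-1/p'+0}(\overline\Omega)\mid r^+P'u\in\overline X_p^{\,s-\operatorname{Re}m'}(\Omega)\text{ for all }P'\text{ of type }\mu\},\tag{2}$$
where $m'\in\mathbb C$ is the order of $P'$. For smooth $\Omega$ and $p<\infty$ this is the space $H_p^{\mu(s)}(\overline\Omega)$ of [G15], by Definition 1.8 and Theorem 4.2 there.

A *chart* is a system of $C^\infty$ coordinates centered at a boundary point, in which $\Omega$ is locally given by $x_n>\gamma(x')$ with $\nabla\gamma(0)=0$. Write $B^r_p=B^r_{p,p}(\mathbb R^{n-1})$, and let $M(B^r_p)$ be its space of pointwise multipliers. For $\sigma>0$ consider the condition

$(M_\sigma)$ *Every boundary point has a chart in which $\nabla\gamma$ agrees near $0$ with an element of $M(B^\sigma_p)$.*

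For $\sigma\le0$ the condition is taken to be void.

**Theorem 1.** *Let $P$ be elliptic of order $m\in\mathbb C$, of type $\mu\in\mathbb C$ and with factorization index $\mu$. Let $1<p\le\infty$, $s>\operatorname{Re}\mu-1/p'$, and $\sigma=s-\operatorname{Re}\mu-1/p$. The following are equivalent:*

(i) *$\Omega$ satisfies $(M_\sigma)$.*

(ii) *Every $u\in\dot X_p^{\operatorname{Re}\mu-1/p'+0}(\overline\Omega)$ with $r^+Pu\in\overline X_p^{\,s-\operatorname{Re}m}(\Omega)$ belongs to $X_p^{\mu(s)}(\overline\Omega)$.*

*When they hold, the multiplier property holds in every chart, and*
$$r^+P\colon X_p^{\mu(s)}(\overline\Omega)\to\overline X_p^{\,s-\operatorname{Re}m}(\Omega)\tag{3}$$
*is Fredholm, with kernel and index independent of $s$ and $p$.*

Condition $(M_\sigma)$ holds when $\partial\Omega$ is $C^{1+\tau}$ with $\tau>\sigma$. When $\sigma p>n-1$, the space $B^\sigma_p$ is an algebra, and $(M_\sigma)$ means that $\partial\Omega$ is of class $B^{1+\sigma}_{p,p}$. The solutions have the expected boundary behavior:

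**Theorem 2.** *Assume $(M_\sigma)$, $\operatorname{Re}\mu>0$ and $t=s-\operatorname{Re}\mu>0$. If $u\in X_p^{\mu(s)}(\overline\Omega)$, then in every chart $u/(x_n-\gamma(x'))^\mu$ is in $\overline X^t_p$ near $0$. If $tp>n$, then $u/d^\mu\in\overline X^t_p(\Omega)$ for every $d\in\overline X^{t+1}_p(\Omega)$ that is positive in $\Omega$ and vanishes exactly to first order at $\partial\Omega$.*

For the fractional Laplacian we obtain:

**Theorem 3.** *Let $a>0$ and $\tau>0$, and let $\Omega\subset\mathbb R^n$ be a bounded $C^{1+\tau}$ domain.*

$1^\circ$ *For $1<p<\infty$, the map $r^+(-\Delta)^a\colon H_p^{a(s)}(\overline\Omega)\to\overline H_p^{\,s-2a}(\Omega)$ is a homeomorphism when*
$$a-1/p'<s<a+\tau+1/p.$$
*For $\tau\notin\mathbb N$ this fails at $s=a+\tau+1/p$ for some $C^{1+\tau}$ domains.*

$2^\circ$ *If $\tau\notin\mathbb N$ and $f\in\overline C_*^{\,\tau-a}(\Omega)$, the solution $u\in\dot C_*^{a-1+0}(\overline\Omega)$ of $r^+(-\Delta)^au=f$ satisfies $u/d^a\in C^\tau(\overline\Omega)$, for any defining function $d\in C^{1+\tau}(\overline\Omega)$.*

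Theorem 6.1 extends the Sobolev regularity result to the $C^\tau$ symbols of [AG23]. Symbols of finite smoothness in $\xi$, as in [AR20], and nonhomogeneous boundary conditions are not treated.

Multiplier conditions on the boundary are due to Maz'ya and Shaposhnikova [MS09, Ch. 14]. They treat differential operators, and require a small multiplier norm when $\sigma p\le n-1$. They also show by an example for $\Delta$ that smallness cannot simply be dropped for $C^1$ boundaries. Thus our criterion needs some assumption beyond $C^1$, such as the Hölder continuity of the normal used here.

The reduction to order zero is the method of [G15]. Our mapping theorems for order zero have precedents for classical layer potentials [MS05], for Hölder spaces [MMV16], and for the Beurling transform [CT12, To13, P17]. Kernels supported in cones are a classical device (cf. [R99]), and Proposition 3.1 is an approximate version of Vasil'ev's wave factorization [V00]. The smallness assumption is removed by showing that a power of the troublesome paraproduct term is smoothing.

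*Outline.* Section 1 introduces the spaces and order-reducing operators for Lipschitz graphs. Section 2 treats layer potentials. In Section 3 we invert a model operator. Sections 4 and 5 prove the two implications of Theorem 1, and Section 6 contains the applications.

## 1. Function spaces

We take $0<\alpha<1$ and put $\rho=\alpha/2$. In indices of spaces, a complex number stands for its real part. The letters $\chi,\chi_1$ denote $C_0^\infty$ functions with $\chi_1=1$ near $\operatorname{supp}\chi$.

### 1.1 Model domains

A *model domain* is $G=\{x_n>\gamma(x')\}$, where $\gamma\in C^{1+\alpha}$ is supported in $|x'|\le4$ and $b=\nabla\gamma$ satisfies $|b|\le\frac12$. Put $\Gamma=\partial G$, $N=(-b,1)$, and
$$Y^r_p=\overline X_p^{\,r+1/p}(G),\qquad Q_G=r^+Qe^+,\qquad \operatorname{tr}v=v(x',\gamma(x')).$$
The distribution $\varphi\delta_\Gamma$ is $f\mapsto\int\varphi\operatorname{tr}f\,dx'$. We use the following facts on Lipschitz graphs, with constants independent of $\gamma$.

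- **(F1)** For $-1<r<0$, $e^+$ identifies $Y^r_p$ with $\dot X_p^{r+1/p}(\overline G)$. No nonzero element of $X_p^{-1/p'+0}$ is supported in $\Gamma$ [T02].
- **(F2)** For $0<r<1$, $\operatorname{tr}\colon Y^r_p\to B^r_p$ is bounded [JW84]. By duality, $\varphi\mapsto\varphi\delta_\Gamma$ maps $B^r_p$ into $X_p^{r-1+1/p}$ for $-1<r<0$. (For $p=\infty$, use the trace theorem for $B_{1,1}$.)
- **(F3)** There is an extension operator independent of $r$ and $p$ [R99], so the $Y^r_p$ form an interpolation scale. We use the complex method for $p<\infty$ and the real method for $p=\infty$.

By approximation with smooth functions,
$$\partial_ke^+v=e^+\partial_kv+N_k(\operatorname{tr}v)\delta_\Gamma,\qquad v\in Y^r_p,\ r>0.\tag{1.1}$$

Given $p$, we fix a *chain* $p=p_0<\dots<p_K=\infty$ with $B^\rho_{p_k}\subset L_{p_{k+1}}$. For $p=\infty$ take $K=0$.

### 1.2 Multipliers

Let $\Delta_k$ be the Littlewood–Paley projections and $S_k=\sum_{i\le k}\Delta_i$. Following Bony, write $\beta\varphi=T_\beta\varphi+\Pi_\beta\varphi$, where
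$$T_\beta\varphi=\sum S_{k-3}\beta\,\Delta_k\varphi,\qquad \Pi_\beta\varphi=\sum\Delta_k\beta\,S_{k+2}\varphi .$$
The standard estimates (cf. [RuS96, Ch. 4]) are
$$\begin{aligned}
\|T_\beta\varphi\|_{B^r_p}&\le C\|\beta\|_\infty\|\varphi\|_{B^r_p},&
\|T_{D_j\beta}\varphi\|_{B^{r-1+\alpha}_p}&\le C\|\beta\|_{C^\alpha}\|\varphi\|_{B^r_p},\\
\|\Pi_\beta\varphi\|_{B^\rho_p}&\le C\|\beta\|_{C^\alpha}\|\varphi\|_{B^{-\rho}_p},&
\|\Pi_\beta\varphi\|_{B^r_p}&\le C\|\beta\|_{B^r_p}\|\varphi\|_\infty\quad(r>0).
\end{aligned}\tag{1.2}$$
The first estimate holds also in $H^r_p$. Moreover, $C^\alpha\subset M(B^r_p)$ for $|r|<\alpha$.

**Lemma 1.1.** *Let $\sigma>0$, and let $\beta\in C^\alpha\cap M(B^\sigma_p)$ be real.*

$1^\circ$ *$\beta\in M(B^r_p)$ for $-\alpha<r\le\sigma$. For $-\rho\le r\le\sigma$, $\Pi_\beta$ maps $B^r_p$ into $B_p^{r+\alpha(\sigma-r)/(\sigma+\rho)}$. For $0<t<\sigma$, $\beta(x')$ is a multiplier in $X^t_p(\mathbb R^n)$.*

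$2^\circ$ *The functions $\beta(h\,\cdot)$, $0<h\le1$, are bounded in $M(B^\sigma_p)$.*

$3^\circ$ *If $0<r<1$ and $r\le\sigma$, the norm of $e^{i\zeta\beta}$ in $M(B^r_p)$ is $O(\langle\zeta\rangle)$.*

*Proof.* The first two claims in $1^\circ$ follow by interpolation, since $\Pi_\beta=\beta-T_\beta$ is bounded in $B^\sigma_p$. The third is clear for $p=\infty$. For $p<\infty$, the gain of $\Pi_\beta$ shows that $\beta$ multiplies $H^t_p(\mathbb R^{n-1})$, and we use
$$H^t_p(\mathbb R^n)=L_p(\mathbb R;H^t_p(\mathbb R^{n-1}))\cap L_p(\mathbb R^{n-1};H^t_p(\mathbb R)).$$

Write the $B^\sigma_p$-norm as $\|\varphi\|_{L_p}+|\varphi|_\sigma$, with the homogeneous seminorm defined by differences. Scaling gives $|\beta(h\,\cdot)\varphi|_\sigma\le C(|\varphi|_\sigma+h^\sigma\|\varphi\|_{L_p})$, which proves $2^\circ$.

For a first difference $\Delta$ we have $|\Delta(e^{i\zeta\beta}\varphi)|\le|\Delta\varphi|+|\zeta||\varphi\Delta\beta|$ and $|\varphi\Delta\beta|\le|\Delta(\beta\varphi)|+\|\beta\|_\infty|\Delta\varphi|$. This proves $3^\circ$. $\square$

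In a model domain, $\gamma$ is a multiplier when $b$ is, since $\gamma(x')=-\int_0^{10}b_1(x'+\theta e_1)\,d\theta$ for $|x'|\le5$.

Given a chart, dilate it by a small factor $h$ and replace $\gamma$ by $\chi(x')\gamma(hx')/h$, where $\chi=1$ for $|x'|\le3$. Then $\Omega$ agrees with a model domain in $|x|<3$; we call this a *model chart*. Use $\gamma(hx')/h=\int_0^1x'\cdot\nabla\gamma(\theta hx')\,d\theta$ and Lemma 1.1. If the chart is as in $(M_\sigma)$, we find
$$\|b\|_{C^\alpha}=O(h^\alpha),\qquad\|b\|_{M(B^\sigma_p)}=O(1),\qquad h\to0.\tag{1.3}$$

### 1.3 Order-reducing operators

Fix a radial $\chi$ equal to 1 near 0. For $\kappa\in C^\infty(S^{n-1})$ put
$$\ell_\kappa(\xi)=\int(1-e^{-ix\cdot\xi})\,\kappa(x/|x|)\,\chi(x)\,|x|^{-n}dx .$$
The Fourier transform of $(1-\chi)\kappa|x|^{-n}$ is rapidly decreasing at infinity. Hence for $|\xi|\ge1$, modulo $S^{-\infty}$,
$$\ell_\kappa(\xi)=\int_{S^{n-1}}(\log(i\theta\cdot\xi)+c_\chi)\,\kappa(\theta)\,d\theta .\tag{1.4}$$
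So $e^{\ell_\kappa}$ is a classical symbol of order $\int\kappa$, equal to its principal part modulo $S^{-\infty}$, with inverse $e^{\ell_{-\kappa}}$. Its inverse Fourier transform is supported in the closed convex cone generated by $\operatorname{supp}\kappa$. To see this, remove $|x|<\varepsilon$ from the integral, expand the exponential, and let $\varepsilon\to0$.

Choose $\omega\ge0$ supported in $\theta_n>|\theta'|$ with $\int\omega=1$, and define
$$\Lambda_\pm^z=\operatorname{OP}(\exp z\ell_\omega(\pm\xi)),\qquad z\in\mathbb C,$$
with principal symbols $\lambda_\pm^z$. For every model domain, $\Lambda_+^z$ preserves support in $\overline G$, and $\Lambda_-^z$ preserves support in $\complement G$. Thus $r^+f\mapsto r^+\Lambda_-^zf$ is a homeomorphism $\Lambda^z_{-,G}\colon Y^r_p\to Y^{r-z}_p$ for all $r$.

When $|\xi'|<\xi_n$, we have $\theta\cdot\xi>0$ on $\operatorname{supp}\omega$. By (1.4), $\Lambda_+^z$ therefore has type and factorization index $z$, while $\Lambda_-^z$ has type and factorization index $0$.

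Computing the divergence of $x\,\omega(-x/|x|)\chi(x)|x|^{-n}$ gives Sobolev's formula
$$I=A_0+\sum_{k=1}^n A_k\partial_k .\tag{1.5}$$
Here the $A_k$ have order $-1$ and preserve support in $\complement G$. So for every $r$, the $Y^r_p$-norm of $v$ is equivalent to the sum of the $Y^{r-1}_p$-norms of $v$ and $\nabla v$.

### 1.4 Hörmander's μ-spaces

It is convenient to index the spaces by boundary regularity. For $r>-1$ put
$$Z^r_p=X_p^{\mu(\mu+r+1/p)}(\overline\Omega),\qquad F^r_p=\overline X_p^{\,\mu-m+r+1/p}(\Omega).$$

The rules of symbolic calculus respect (1) at each point $(x,N)$. Thus the type is invariant under coordinate changes and under passage to $y$-form symbols, and it is additive under composition. It is defined modulo 1, and is retained when a vanishing principal symbol lowers the order.

In a model chart, $\chi_1\Lambda_+^\mu\chi$ is of type $\mu$, and $(1-\chi_1)\Lambda_+^\mu\chi$ is smoothing. So $u\in Z^r_p$ implies, by (F1),
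$$\chi u=\Lambda_+^{-\mu}e^+v,\qquad v=r^+\Lambda_+^\mu\chi u\in Y^r_p .\tag{1.6}$$
It follows that $Z^r_p=\dot X_p^{\mu+r+1/p}(\overline\Omega)$ for $-1<r<0$. Hence the a priori space in Theorem 1 is $Z_p^{-1+0}$.

## 2. The transmission condition and layer potentials

Let $G$ be a model domain, and put $z(y')=(y',\gamma(y'),b(y'))$. We consider classical symbols $q(z,\xi)$ of integer order $m$, with parameter $z=(y,w)\in\mathbb R^n\times\mathbb R^{n-1}$. They are compactly supported in $w$, and are sums of a symbol independent of $y$ and one compactly supported in $y$. The principal symbol is denoted $q^0$.

We call $q$ *admissible* if each homogeneous term $q_{(k)}$, of degree $k$, has the following property: $q_{(k)}(z,-\xi)-(-1)^kq_{(k)}(z,\xi)$ vanishes to infinite order at all points $(z(y'),N(y'))$. This class is stable under $\partial_z$. After a cutoff in $w$, it contains the $y$-form symbols of type 0.

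Write $q=\int e^{i\zeta\cdot z}q_\zeta(\xi)\,d\zeta$, with $q_\zeta$ rapidly decreasing in $\zeta$. For the part independent of $y$, only $w$ is transformed. Define
$$\mathcal L_q\varphi=\int q_\zeta(D)\big[e^{i\zeta\cdot z(y')}\varphi\,\delta_\Gamma\big]d\zeta,\qquad L_q=r^+\mathcal L_q .$$
For $\varphi\in L_p$ this depends only on the values $q(z(y'),\xi)$. If $Q$ has the $y$-form symbol $q(y,\xi)$, then $\mathcal L_q\varphi=Q(\varphi\delta_\Gamma)$. By (F2),
$$\mathcal L_q\colon B^r_p\to X_p^{r-1-m+1/p}(\mathbb R^n)\quad\text{for }-\alpha<r<0 .\tag{2.1}$$

Put $\eta_j=\xi_j+w_j\xi_n$ for $j<n$. The chain rule gives $D_j(\varphi\delta_\Gamma)+D_n(b_j\varphi\delta_\Gamma)=(D_j\varphi)\delta_\Gamma$. Hence for $\varphi\in B^r_p$, $r>0$,
$$\mathcal L_{\eta_jq}\varphi=\int q_\zeta(D)\big[D_j(e^{i\zeta\cdot z}\varphi)\,\delta_\Gamma\big]d\zeta .\tag{2.2}$$
If moreover $r>1-\alpha$ and $b\in M(B^r_p)$, the product rule yields
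$$\mathcal L_{\eta_jq}\varphi=\mathcal L_qD_j\varphi+\sum_l\mathcal L_{\partial_{z_l}q}(\varphi D_jz_l).\tag{2.3}$$
For a component $\beta$ of $b$, the product $\varphi D_j\beta$ means $D_j(\beta\varphi)-\beta D_j\varphi\in B^{r-1}_p$.

To justify the product rule, mollify $z$. The mollified functions are bounded in the multiplier norm and converge in $C^{\alpha'}$ for $\alpha'<\alpha$. So their products with $\varphi$ converge in $B^{r'}_p$ for $0<r'<r$. Choosing $1-\alpha'<r'<1$, we can pass to the limit in every term.

**Lemma 2.1.** *Let $q$ be admissible of order $m\ge0$, and put $c(z)=q^0(z,(-w,1))$. There are admissible symbols $q_j,q'$ of order $m-1$, depending continuously on $q$, such that at the points $z=z(y')$*
$$q=c\,\xi_n^m+\sum_{j<n}\eta_jq_j+q' .\tag{2.4}$$

*Proof.* Use the coordinates $\eta=(\eta',\xi_n)$. The function $e(z)=q^0(z,(w,-1))-(-1)^mc(z)$ vanishes to infinite order at the points $z(y')$. Let $g(\eta)$ be homogeneous of degree $m$, with $g(0,1)=0$ and $g(0,-1)=1$. Then $\tilde q=q^0-c\xi_n^m-eg$ is admissible and vanishes for $\eta'=0$.

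Let $\vartheta(\eta)$ be an even cutoff of degree 0, equal to 1 near $\eta'=0$ and supported in $|\eta'|\le|\xi_n|$. Put
$$q_j=\vartheta\int_0^1(\partial_{\eta_j}\tilde q)(z,\theta\eta',\xi_n)\,d\theta+(1-\vartheta)\,\tilde q\,\eta_j/|\eta'|^2 .\tag{2.5}$$
Then $\tilde q=\sum\eta_jq_j$. Up to sign, the parity defect of $q_j$ arises from that of $\tilde q$ by the same formula, so $q_j$ is admissible. Finally, cut off near $\xi=0$ and collect the lower-order terms in $q'$. $\square$

In the rest of this section $b\in M(B^\sigma_p)$, and we may assume $\sigma\ge\rho$. All operator norms are bounded by a symbol seminorm, times a constant depending on $b$ only through bounds for $\|b\|_{C^\alpha}$ and $\|b\|_{M(B^\sigma_p)}$.

**Theorem 2.2.** *If $q$ is admissible of order $m$, then*
$$L_q\colon B^r_p\to Y_p^{r-1-m}\quad\text{for }-\alpha<r\le\sigma .$$
*If all terms of $q$ vanish to infinite order at the points $(z(y'),\pm N(y'))$, then $\mathcal L_q$ maps $B^r_p$ into $X_p^{r-1-m+1/p}(\mathbb R^n)$. For any admissible $q$ of order $0$, and $0<r<1$ with $r\le\sigma$,*
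$$\mathcal L_q\varphi-c(z)\varphi\delta_\Gamma\in X_p^{r-1+1/p}(\mathbb R^n)\quad\text{when }\varphi\in B^r_p.\tag{2.6}$$

*Proof.* For $r<0$ use (2.1). Let $r>0$. Since $\partial_kL_q=L_{i\xi_kq}$, formula (1.5) reduces the claim to $m\ge0$. Apply (2.4). The first term gives $D_n^m(c\varphi\delta_\Gamma)$, which is supported in $\Gamma$.

Let $0<r<1$. By Lemma 1.1, $D_j(e^{i\zeta\cdot z}\varphi)$ and $e^{i\zeta\cdot z}\varphi$ lie in $B^{r-1}_p$, with norms growing polynomially in $\zeta$. By (2.2) and (F2), the remaining terms of (2.4) contribute elements of $X_p^{r-1-m+1/p}(\mathbb R^n)$. This proves the first claim and (2.6).

The case $r=0$ follows by interpolation. For $r\ge1$, formula (2.3) reduces the claim to the exponent $r-1$ and the order $m-1$, so we conclude by induction.

Under the stronger vanishing assumption, $c(z(y'))=0$, and $q_j,q'$ inherit the assumption. So the restriction $r^+$ is never needed. $\square$

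**Corollary 2.3.** $1^\circ$ *$\operatorname{tr}\colon Y^r_p\to B^r_p$ is bounded for $0<r\le\sigma+1$.*

$2^\circ$ *Let $Q$ have integer order $m$ and type $0$, with a symbol as above modulo $S^{-\infty}$. Then $Q_G\colon Y^r_p\to Y^{r-m}_p$ for $-1<r\le\sigma$. If the symbol vanishes to infinite order at $\pm N$, then $Qe^+$ maps $Y^r_p$ into $X_p^{r-m+1/p}(\mathbb R^n)$.*

*Proof.* For $1^\circ$, start from (F2) and use induction with
$$\partial_j\operatorname{tr}v=\operatorname{tr}\partial_jv+b_j\operatorname{tr}\partial_nv .\tag{2.7}$$
For $2^\circ$, start from (F1). Use induction with (1.5), Theorem 2.2, and the consequence of (1.1)
$$\partial_kQe^+v=Qe^+\partial_kv+[\partial_k,Q]e^+v+Q(N_k\operatorname{tr}v\,\delta_\Gamma).$$
The values $r=1$ in $1^\circ$ and $r=0$ in $2^\circ$ are obtained by interpolation between $r\pm\rho$. $\square$

## 3. The Vishik–Eskin estimates in a model domain

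Let $\mathcal B$ be a bounded set of functions $\psi\in C^\infty(S^{n-1})$ with $\psi(e_n)=\psi(-e_n)$. We assume that $\mathcal B$ is star-shaped about 0, and extend each $\psi$ homogeneously of degree 0. By the correspondence between smooth homogeneous multipliers and singular integrals [S70, Ch. II–III],
$$\psi(\xi)=c+\int\log(i\theta\cdot\xi)\,\kappa(\theta)\,d\theta,\qquad\int\kappa=0,$$
with $(c,\kappa)$ in a bounded set. Put $Q^\psi=\operatorname{OP}(e^{c+\ell_\kappa})$. Its principal symbol is $e^\psi$.

**Proposition 3.1.** *Let $-1<r<0$. There is $\varepsilon>0$ such that $Q^\psi_G$ is invertible in $Y^r_p$ for all $\psi\in\mathcal B$ and $\|b\|_\infty\le\varepsilon$, with uniformly bounded inverse. For finitely many pairs $(r,p)$, the inverses can be taken consistent.*

*Proof.* We have $0=\psi(e_n)-\psi(-e_n)=i\pi\int\kappa\operatorname{sign}\theta_n$. So $\kappa$ has integral zero over each hemisphere.

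Cut $\kappa$ off at distance $\varepsilon$ from the equator, and correct the integrals by $O(\varepsilon)$ multiples of $\omega(\pm\theta)$. This gives $\kappa=\kappa_++\kappa_0+\kappa_-$, where all three terms have integral zero and
$$\operatorname{supp}\kappa_\pm\subset\{\pm\theta_n\ge\varepsilon\},\qquad\|\kappa_0\|_{L_1}\le C\varepsilon,\qquad\|\nabla\kappa_0\|_{L_1}\le C .$$

The kernel of $\ell_{\kappa_0}(D)$ is a sum of pieces $k_i$ supported where $|x|\approx2^{-i}$. They have integral zero, and satisfy $\|k_i\|_{L_1}\le C\varepsilon$ and $\|\nabla k_i\|_{L_1}\le C2^i$. Hence
$$\|\Delta_jk_i\|_{L_1}\le C\min(\varepsilon,2^{-|i-j|}).$$
So $\ell_{\kappa_0}(D)$ has norm $O(\varepsilon\log(1/\varepsilon))$ in $L_2$ and in $C^t_*$. The kernel also satisfies Hörmander's condition uniformly in $\varepsilon$. By interpolation, the norm in $X^t_p$ tends to 0 with $\varepsilon$, for each $p$.

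Put $Q_\iota=\operatorname{OP}(e^{\ell_{\kappa_\iota}})$ for $\iota\in\{+,0,-\}$. Fix $\varepsilon$ so small that $(Q_0)_G$ is invertible by a Neumann series, using (F1). When $|b|\le\varepsilon$, the operators $Q_+^{\pm1}$ preserve support in $\overline G$, and $Q_-^{\pm1}$ preserve support in $\complement G$. Therefore
$$Q^\psi_G=e^c\,(Q_-)_G\,(Q_0)_G\,(Q_+)_G,$$
and the outer factors have the inverses $(Q_\mp^{-1})_G$. $\square$

**Theorem 3.2.** *Let $\sigma\ge\rho$, $-1<r\le\sigma$ and $M_0>0$. There is $\varepsilon>0$ such that $Q^\psi_G$ is invertible in $Y^r_p$, with uniformly bounded inverse, whenever*
$$\|b\|_{C^\alpha}\le\varepsilon,\qquad\|b\|_{M(B^\sigma_p)}\le M_0,$$
*and $\psi\in\mathcal B$ is even in a cone $|\xi'|<\varrho|\xi_n|$ with $\varrho>\|b\|_\infty$.*

*Proof.* The operator $Q=Q^\psi$ is of type 0, so $A=Q_G$ is bounded in $Y^r_p$. It suffices to prove the uniform estimate
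$$\|v\|_{Y^r_p}\le C\|Av\|_{Y^r_p},\qquad v\in Y^r_p .\tag{3.1}$$
Indeed, the method of continuity then applies to $Q_G^{\theta\psi}$, $0\le\theta\le1$, which starts at the identity.

The case $r<0$ is Proposition 3.1, and $r=0$ will follow by interpolation between $\pm\rho$. So let $r>0$, and assume the theorem for $r-1$.

*Step 1: an equation on the boundary.* Formula (2.5) with $w=0$ gives
$$Q=c_0+\sum_{j<n}Q_j\partial_j+Q',\qquad c_0=e^{\psi(e_n)} .$$
Here $Q'$ is smoothing, and the $Q_j$ have order $-1$ and symbols that are odd in the given cone. Thus the $Q_j$ are of type 0, with seminorms independent of $\varrho$.

Let $g=Av$ and $\varphi=\operatorname{tr}v$. Let $L,L_j$ be the layer potentials of $Q,Q_j$. By (1.1),
$$\partial_jg=A\partial_jv-L(b_j\varphi),\qquad g=c_0v+\sum_{j<n}\big[(Q_j)_G\partial_jv-L_j(b_j\varphi)\big]+Q'_Gv .$$
Eliminating $\partial_jv$ with the inverse of $A$ in $Y^{r-1}_p$, we get
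$$v=\mathcal Rg+\sum_j\mathcal K_j(b_j\varphi),\tag{3.2}$$
where
$$\mathcal R=c_0^{-1}\Big(I-Q'_GA^{-1}-\sum_j(Q_j)_GA^{-1}\partial_j\Big),\qquad\mathcal K_j=c_0^{-1}\big(L_j-(Q_j)_GA^{-1}L\big).$$
By Section 2, $\mathcal R\colon Y^r_p\to Y^r_p$ and $\mathcal K_j\colon B^r_p\to Y^r_p$ are uniformly bounded.

If $r<\alpha$, then $\|b_j\varphi\|_{B^r_p}\le C\varepsilon\|v\|_{Y^r_p}$. So (3.1) follows for small $\varepsilon$.

*Step 2: the case $r\ge\alpha$.* Put $K_j=\operatorname{tr}\mathcal K_j$. These operators are uniformly bounded in $B^r_p$. By Step 1, they are also uniformly bounded, and consistently defined, in $B^\rho_{p_k}$ for each exponent of the chain.

By (1.2), $\sum K_jT_{b_j}$ has norm $O(\varepsilon)$ in all these spaces. So $U=(I-\sum K_jT_{b_j})^{-1}$ exists in all of them for small $\varepsilon$. The trace of (3.2) becomes
$$\varphi=\varphi_1+\mathcal S\varphi,\qquad\varphi_1=U\operatorname{tr}\mathcal Rg,\qquad\mathcal S=U\sum_jK_j\Pi_{b_j}.$$

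The operator $\mathcal S$ is bounded in $B^r_p$, since $b$ is a multiplier. Also $b\in B^r_p$, since $b$ has compact support. So (1.2) gives
$$\mathcal S\colon L_{p_k}\to B^\rho_{p_k}\subset L_{p_{k+1}},\qquad\mathcal S\colon L_\infty\to B^r_p .$$
Iterating, $\varphi=\sum_{k\le K}\mathcal S^k\varphi_1+\mathcal S^{K+1}\varphi$, and therefore
$$\|\varphi\|_{B^r_p}\le C\|g\|_{Y^r_p}+C\|\varphi\|_{L_p}.$$
The last term is at most $C\|g\|_{Y^\rho_p}$, by the case $r=\rho$. Inserting this in (3.2) gives (3.1). $\square$

## 4. Solvability of homogeneous problems

We first show that $Z^\sigma_p$ is described locally by the order-reducing operators.

**Proposition 4.1.** *In a model chart with $b\in M(B^\sigma_p)$ (no condition if $\sigma\le0$), we have $\chi\Lambda_+^{-\mu}e^+v\in Z^\sigma_p$ for all $v\in Y^\sigma_p$. Hence, under $(M_\sigma)$, the space $Z^\sigma_p$ consists of the $u\in Z_p^{-1+0}$ that lie in $X^s_{p,\rm loc}(\Omega)$ and satisfy (1.6), with $r=\sigma$, near each boundary point.*

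*Proof.* Let $P'$ have type $\mu$ and order $m'$. Then $Q=\Lambda_-^{\mu-m'}\chi_1P'\chi\Lambda_+^{-\mu}$ has order and type 0. By Corollary 2.3,
$$\Lambda_{-,G}^{\mu-m'}\,r^+\chi_1P'\chi\Lambda_+^{-\mu}e^+v=Q_Gv\in Y^\sigma_p .$$
Now invert $\Lambda_{-,G}^{\mu-m'}$, and note that $(1-\chi_1)P'\chi$ is smoothing. The last assertion follows by a partition of unity. $\square$

We give $Z^\sigma_p$ the sum of the local norms for a finite covering. It is then a Banach space, and the maps $r^+P'$ in (2) are continuous.

From now on, $P$ is as in Theorem 1.

**Theorem 4.2.** *Assume $(M_\sigma)$. If $u\in Z_p^{-1+0}$ and $r^+Pu\in F^\sigma_p$, then $u\in Z^\sigma_p$.*

*Proof.* It suffices to show that $u\in Z^{r'}_p$ implies $u\in Z^r_p$ when $-1<r'<r\le\min(\sigma,r'+1)$. Interior regularity is standard.

In a chart put $q^0(x,\xi)=\lambda_-^{\mu-m}\mathfrak p_0(x,\xi)\lambda_+^{-\mu}$. This symbol has order, type and factorization index 0. So $\psi_0=\log q^0(0,\cdot)$ satisfies $\psi_0(e_n)=\psi_0(-e_n)$, and its odd part $\psi_{\rm odd}$ vanishes to infinite order at $\pm e_n$.

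Let $\vartheta\in C_0^\infty(\mathbb R^{n-1})$ be even and equal to 1 on the unit ball, and put
$$\psi_h=\psi_0-\vartheta\big(\xi'/(h^\rho\xi_n)\big)\,\psi_{\rm odd}.$$
Then $\psi_h\to\psi_0$ in $C^\infty$ as $h\to0$, and $\psi_h$ is even for $|\xi'|<h^\rho|\xi_n|$. Pass to the model chart with dilation factor $h$. By (1.3) and Theorem 3.2, $Q_G^{\psi_h}$ has uniformly bounded inverses in $Y^r_p$ and $Y^{r'}_p$ for small $h$.

Define $Q^\flat$ by adding to $Q^{\psi_h}$ the operator with $y$-form symbol
$$\chi_1(y)\big(q^0(hy,\xi)-e^{\psi_h(\xi)}\big),$$
cut off near $\xi=0$. This symbol is of type 0 and tends to 0 in every seminorm. By Corollary 2.3, we can fix $h$ so that $Q^\flat_G$ is invertible in both $Y^r_p$ and $Y^{r'}_p$.

In the dilated coordinates, $h^mP$ has the principal symbol $\mathfrak p_0(hx,\xi)$. Hence
$$E=Q^\flat\Lambda_+^\mu\chi-\Lambda_-^{\mu-m}\chi\,h^mP$$
has order $\mu-1$ and type $\mu$, and it is smoothing outside $\operatorname{supp}\chi$. By (2), $r^+Eu\in Y_p^{r'+1}$. The function $v\in Y^{r'}_p$ in (1.6) therefore satisfies
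$$Q^\flat_Gv=h^m\Lambda_{-,G}^{\mu-m}\chi r^+Pu+r^+Eu\in Y^r_p .\tag{4.1}$$
Thus $v\in Y^r_p$, and Proposition 4.1 gives $u\in Z^r_p$. $\square$

**Lemma 4.3.** *If $p\le\tilde p\le\infty$, $u\in Z_p^{-1+0}$ and $r^+Pu\in\overline X_{\tilde p}^{\,\mu-m+0}(\Omega)$, then $u\in Z_{\tilde p}^{-1+0}$.*

*Proof.* Suppose that $u\in Z_{p^*}^{-1+0}$ with $p\le p^*<\tilde p$. Theorem 4.2 with $\sigma=-1/p^*$ gives $u\in\dot X^\mu_{p^*}$. This space is contained in $Z_{p^{**}}^{-1+0}$ when $0<n(1/p^*-1/p^{**})<1/p'$. Finitely many such steps lead from $p$ to $\tilde p$. $\square$

**Theorem 4.4.** *Under $(M_\sigma)$, the map (3) is Fredholm, with kernel and index independent of $s$ and $p$.*

*Proof.* First let $p<\infty$ and $-1<\sigma<0$. Then (4.1) and interior estimates give
$$\|u\|_{\dot H^s_p}\le C\|r^+Pu\|_{\overline H_p^{s-m}}+C\|u\|_{\dot H_p^{s-1}} .$$
So the kernel is finite-dimensional and the range is closed.

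The adjoint of (3) is $r^+P^*\colon\dot H_{p'}^{m-s}\to\overline H_{p'}^{\,-s}$. Here $P^*$ has order $\bar m$, and type and factorization index $\bar m-\bar\mu$. Its value of $\sigma$ is $-1-\sigma\in\,]-1,0[$. So it satisfies the same estimate, and (3) is Fredholm. By Theorem 4.2 and Lemma 4.3, the kernels of (3) and of its adjoint do not depend on $s$ or $p$.

In general, Theorem 4.2 shows that
$$Z^\sigma_p=\{u\in\dot H^{s_1}_{\tilde p}(\overline\Omega)\mid r^+Pu\in F^\sigma_p\}$$
for a pair $(s_1,\tilde p)$ of the kind just treated. For $p<\infty$ take $\tilde p=p$ and $s_1\le s$. For $p=\infty$ take $\operatorname{Re}\mu-1<s_1<\min(s,\operatorname{Re}\mu)$ and $\tilde p$ large.

Thus the kernel is unchanged, and the range consists of the elements of $F^\sigma_p$ annihilated by the kernel of the adjoint. The codimension is also unchanged, since $F^\sigma_p$ contains $C^\infty(\overline\Omega)$. $\square$

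## 5. Necessity of the multiplier condition

When $b$ just fails to be a multiplier, a layer potential still splits into a term with full smoothness and a term with better integrability.

**Lemma 5.1.** *Let $p<\infty$, $r\ge\alpha$ and $0<\delta\le\alpha/(r+1)$. Assume that $b\in B^r_p\cap M(B_p^{r-\delta})$. If $q$ is admissible of order $m$, and $\varphi\in B^r_p\cap L_{p_k}$ with $k<K$, then*
$$L_q\varphi\in\mathcal Y:=Y_p^{r-1-m}+Y_{p_k}^{\rho-1-m}.$$

*Proof.* By (1.5) we may assume $m\ge0$. We use (2.4). The term $q'$ contributes to the first summand, as in Theorem 2.2.

If $r<1$, write $e^{i\zeta\cdot z}\varphi=T_{e^{i\zeta\cdot z}}\varphi+\Pi_{e^{i\zeta\cdot z}}\varphi$ in (2.2). By (1.2), the two terms lie in $B^r_p$ and $B^\rho_{p_k}$ respectively, with polynomial growth in $\zeta$. The claim follows from (F2).

If $r\ge1$, use (2.3). Theorem 2.2 applies at the exponent $r-1$. It takes care of all terms except those of the form
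$$L_{\tilde q}(\phi D_j\beta),\qquad\phi\in B_p^{r-\delta}\cap L_{p_k},\tag{5.1}$$
where $\tilde q$ is admissible of order $m-1$ and $\beta$ is a component of $b$. We show that every such term lies in $\mathcal Y$.

Put $\phi_1=\Pi_\beta\phi\in B_p^{r-\delta}\cap B^\rho_{p_k}$. Then
$$\phi D_j\beta=D_j\phi_1+T_{D_j\beta}\phi-\Pi_\beta D_j\phi .$$
The last two terms lie in $B^{r-1}_p$, by (1.2), Lemma 1.1 and the choice of $\delta$. So it remains to consider $L_{\tilde q}D_j\phi_1$.

If $\phi$ is bounded, then $\phi_1\in B^r_p$ by (1.2), and we are done. Otherwise, (2.3) gives
$$L_{\tilde q}D_j\phi_1=L_{\eta_j\tilde q}\phi_1-\sum_lL_{\partial_{z_l}\tilde q}(\phi_1D_jz_l).$$
The first term lies in $Y_{p_k}^{\rho-1-m}$. Each of the others either lies in $Y_p^{r-1-m}$ or has the form (5.1) with $\phi_1$ in place of $\phi$. Now $\phi_1$ is one step further along the chain than $\phi$. After finitely many repetitions, we reach a bounded function. $\square$

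**Theorem 5.2.** *If (ii) of Theorem 1 holds and $\sigma>0$, then in every chart $\nabla\gamma$ agrees near $0$ with an element of $M(B^\sigma_p)$.*

*Proof.* The multiplier property holds for all exponents below $\alpha$. Put $\delta=\alpha/(\sigma+1)$. It suffices to pass from $r-\delta$ to $r$ when $\alpha\le r\le\sigma$. So take a model chart with $b\in M(B_p^{r-\delta})$, and let $\chi=1$ for $|x|\le1$.

*Step 1: a boundary operator.* Let $u\in Z^\rho_{\tilde p}$ for some $\tilde p$, and put $W=\Lambda_+^{\mu-1}\chi u$. By (2), $r^+W\in Y_{\tilde p}^{\rho+1}$. Moreover, $W$ is supported in $\overline G$ and lies in $X_{\tilde p}^t$ for all $t<1+1/\tilde p$. So (1.1) and (F1) give $\operatorname{tr}r^+W=0$. Define
$$\mathcal Nu=\operatorname{tr}\partial_nr^+W\in B^\rho_{\tilde p}.$$
By (2.7), $b_j\mathcal Nu=-\operatorname{tr}\partial_jr^+W$. Corollary 2.3 $1^\circ$ then shows that
$$u\in Z^r_p\implies\mathcal Nu\in B^r_p\ \text{ and }\ b\,\mathcal Nu\in B^r_p .\tag{5.2}$$

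For $\varphi\in B^\rho_{\tilde p}$ with compact support in $V=\{|x'|<\frac12\}$, put
$$u_\varphi=\chi\Lambda_+^{-\mu-1}\big(c(b)\varphi\,\delta_\Gamma\big),\qquad c(w)=-\lambda_+^2(-w,1).$$
By Theorem 2.2, $\Lambda_+^{-1}(c(b)\varphi\delta_\Gamma)\in e^+Y^\rho_{\tilde p}$. Hence $u_\varphi\in Z^\rho_{\tilde p}$ by Proposition 4.1.

For $u=u_\varphi$, the function $W$ equals $\Lambda_+^{-2}(c(b)\varphi\delta_\Gamma)$ up to a smooth term. We compute $\partial_n^2W$ modulo $X_{\tilde p}^{-1/\tilde p'+0}$ in two ways. By (1.1) it is $(\mathcal Nu_\varphi)\delta_\Gamma$, and by (2.6) it is $\varphi\delta_\Gamma$. So (F1) gives
$$\mathcal Nu_\varphi=\varphi .\tag{5.3}$$

*Step 2: $b\in B^r_p$ near $0$.* Take $\tilde p<\infty$ with $\tilde p\ge n$ and $\rho\tilde p>n-1$. By (5.3), $u\mapsto\mathcal Nu(0)$ is a nonzero continuous functional on $Z^\rho_{\tilde p}$.

The map $r^+P\colon Z^\rho_{\tilde p}\to F^\rho_{\tilde p}$ is Fredholm, and $C^\infty(\overline\Omega)$ is dense in $F^\rho_{\tilde p}$. So the $u$ with $r^+Pu\in C^\infty(\overline\Omega)$ are dense in $Z^\rho_{\tilde p}$. Choose one with $\mathcal Nu(0)\ne0$. It lies in $Z_p^{-1+0}$, by embedding if $p\le\tilde p$ and by Lemma 4.3 otherwise. By (ii), it lies in $Z^\sigma_p$.

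By (5.2), both $\mathcal Nu$ and $b\,\mathcal Nu$ belong to $B^r_p\cap L_\infty$. This space is an algebra, stable under composition with smooth functions vanishing at 0 [RuS96, Ch. 5]. Since $\mathcal Nu$ is continuous and nonzero at 0, we get $b\in B^r_p$ near 0.

If $p=\infty$, this completes the proof. If $p<\infty$, a further dilation lets us assume $b\in B^r_p$ globally.

*Step 3: a right parametrix.* By Theorem 4.4 and density, there is a bounded operator $R\colon F_p^{-1/2}\to Z_p^{-1/2}$ with $r^+PRf-f\in C^\infty(\overline\Omega)$ for all $f$. By (ii), $R$ maps $F^\sigma_p$ into $Z^\sigma_p$.

For each $P'$ of type $\mu$, the operator $r^+P'R$ is then bounded at the exponents $-\frac12$ and $\sigma$, by the closed graph theorem. Interpolation shows that $R$ maps $F^r_p$ into $Z^r_p$.

*Step 4: the multiplier property.* Let $\varphi\in B^r_p\cap L_{p_k}$ have compact support in $V$, with $k<K$. The operator $\Lambda_-^{\mu-m}\chi_1P\chi\Lambda_+^{-\mu-1}$ has order $-1$ and type 0. Apply Lemma 5.1 to its symbol multiplied by $c(w)$. This gives
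$$r^+Pu_\varphi=f_1+f_2,\qquad f_1\in F^r_p,\quad f_2\in F^\rho_{p_k}.$$
Put $u_1=Rf_1\in Z^r_p$ and $u_2=u_\varphi-u_1$. Then $u_2\in Z^\rho_{p_k}$, by Lemma 4.3 and Theorem 4.2.

Choose $\chi'\in C_0^\infty(V)$ equal to 1 on $\operatorname{supp}\varphi$. By (5.3) and (5.2),
$$\varphi':=\varphi-\chi'\mathcal Nu_1=\chi'\mathcal Nu_2\in B^r_p\cap L_{p_{k+1}},\qquad b\varphi-b\varphi'\in B^r_p .$$
Start from any $\varphi\in B^r_p$ with compact support in $V$, and repeat this $K$ times. We arrive at a bounded $\varphi'\in B^r_p$, and for such a function $b\varphi'\in B^r_p$. Hence $b\varphi\in B^r_p$. By the closed graph theorem, $b$ times any cutoff supported in $V$ belongs to $M(B^r_p)$. $\square$

Theorems 4.2, 4.4 and 5.2 together prove Theorem 1.

## 6. Boundary behavior and applications to fractional Laplacians

*Proof of Theorem 2.* In a model chart write $\chi u=\Lambda_+^{-\mu}e^+v$ with $v\in\overline X^t_p(G)$. Put
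$$w=(1+\partial_n)^\mu\chi u=k(D)e^+v,\qquad k(D)=(1+\partial_n)^\mu\Lambda_+^{-\mu}.$$
The operator $k(D)$ preserves support in $\overline G$ and is bounded in all $X^{t'}_p(\mathbb R^n)$. For $p<\infty$ this follows from the Marcinkiewicz–Lizorkin theorem. For $p=\infty$ it follows because $\operatorname{Re}\mu>0$, so that $(1+\partial_n)^\mu\Delta_j$ has a kernel of $L_1$-norm $O(2^{j\operatorname{Re}\mu})$.

Let $\vartheta$ be an even classical symbol of order 0 which, for $|\xi|\ge1$, equals 1 when $|\xi'|\le|\xi_n|$ and 0 when $|\xi'|\ge2|\xi_n|$. Then $k\vartheta$ is classical of order and type 0. By the last part of Corollary 2.3, $(1-\vartheta(D))e^+v\in X^t_p(\mathbb R^n)$. Splitting $k=k\vartheta+k(1-\vartheta)$, we conclude that $w\in e^+\overline X^t_p(G)$.

Put $d_0=x_n-\gamma(x')$ and $H_\theta f(x)=f(x',\gamma(x')+\theta d_0)$. Inverting $(1+\partial_n)^\mu$ along vertical lines gives
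$$\frac{\chi u}{d_0^\mu}=\frac{e^{-x_n}}{\Gamma(\mu)}\int_0^1(1-\theta)^{\mu-1}H_\theta(e^{x_n}w)\,d\theta\quad\text{in }G .\tag{6.1}$$

We claim that $H_\theta$ has norm $O(\theta^{-1/p})$ in $\overline X^t_p(G)$. We have
$$\partial_nH_\theta=\theta H_\theta\partial_n,\qquad\partial_jH_\theta=H_\theta\big(\partial_j+(1-\theta)b_j\partial_n\big).$$
The bound is immediate in $L_p$ and $H^1_p$, and in $C^t$ for $0<t<1$. It follows for all $t$ by interpolation and induction, since $b$ multiplies $X^{t-1}_p$ for $t>1$ by Lemma 1.1. As $\theta^{-1/p}$ is integrable, (6.1) proves the local assertion.

If $tp>n$, then $\overline X^t_p$ is an algebra of continuous functions. Near the origin, $d/d_0=\int_0^1H_\theta\partial_nd\,d\theta$ is a positive element of this algebra. Hence so is $d_0/d$, and $(d_0/d)^\mu$ also belongs to the algebra. The global assertion follows. $\square$

*Proof of Theorem 3.* Modulo a smoothing operator, $(-\Delta)^a$ is classical of order $2a$. It has type and factorization index $a$ for every domain. The map $r^+(-\Delta)^a\colon\dot H^a_2(\overline\Omega)\to\overline H_2^{-a}(\Omega)$ is bijective by the Lax–Milgram lemma. By Theorem 1, the map (3) is therefore bijective whenever $(M_\sigma)$ holds.

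For a $C^{1+\tau}$ domain, $(M_\sigma)$ holds when $\sigma<\tau$. For $p=\infty$ and $\tau\notin\mathbb N$, it also holds when $\sigma=\tau$. This gives the range in $1^\circ$ and, with Theorem 2, assertion $2^\circ$.

Finally, let $\tau\notin\mathbb N$, and let part of the boundary be the graph of $\sum_k2^{-k(1+\tau)}\cos2^kx_1$. This function is $C^{1+\tau}$, and its gradient is not locally in $B^\tau_p$ for $p<\infty$. By Theorem 5.2, (ii) fails at $\sigma=\tau$. Since the solution in $Z_p^{-1+0}$ is unique, (3) is not surjective there. $\square$

We end with symbols of limited smoothness in $x$. The case $0<a<1$, $\tau>2a$, $2a\le s<\tau$, $s_0=a$, with $\partial\Omega\in C^{1+\tau}$, is due to Abels and Grubb [AG23, Theorem 1.1].

**Theorem 6.1.** *Let $a>0$ and $1<p<\infty$. Let $\Omega\subset\mathbb R^n$ satisfy $(M_\sigma)$ with $\sigma=s-a-1/p$. Let $P$ have a classical, even, strongly elliptic symbol in the class $C^\tau S^{2a}$ of [AG23]. Suppose that $u\in\dot H_p^{s_0}(\overline\Omega)$, where*
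$$a-1/p'<s_0\le s,\qquad|s_0-2a|<\tau,\qquad|s-2a|<\tau .$$
*Then $r^+Pu\in\overline H_p^{\,s-2a}(\Omega)$ if and only if $u\in H_p^{a(s)}(\overline\Omega)$.*

*Proof.* Expand sufficiently many homogeneous terms of the symbol in spherical harmonics. This gives
$$P=\sum_kc_k(x)P_k+P''.$$
The $P_k$ have constant coefficients, order in $2a-\mathbb N_0$, type $a$ in all directions, and seminorms of polynomial growth in $k$. The norms $\|c_k\|_{C^\tau}$ decrease rapidly. The remainder $P''$ has such low order that it maps $H^{s_0}_p$ into $H_p^{s-2a}$; here we use that symbols in $C^\tau S^{m}_{1,0}$ map $H^{t+m}_p$ into $H^t_p$ for $|t|<\tau$ (see [AG23, Section 2]). Since $C^\tau$ functions multiply $H^t_p$ for $|t|<\tau$, the "if" part follows from Proposition 4.1.

For the converse, we pass from $Z^{r'}_p$ to $Z^r_p$ as in Theorem 4.2, starting from $r'=s_0-a-1/p$. Let $P^0$ be the principal part of $P$ frozen at the origin. In the dilated chart,
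$$h^{2a}\chi Pu=P^0\chi u+{\sum_k}'\tilde c_kP_k\chi u+f',\qquad\tilde c_k=\chi_1\big(c_k(h\,\cdot)-c_k(0)\big),$$
where the sum is over the $P_k$ of order $2a$. The term $f'$ collects commutators, lower-order terms and smoothing terms. Thus $r^+f'\in Y_p^{r-a}$, since $u\in Z^{r'}_p$.

Modulo smoothing operators, $\Lambda_-^{-a}P^0\Lambda_+^{-a}=Q^\psi$, where $\psi$ is even for $|\xi'|<|\xi_n|$. So the function $v$ in (1.6) satisfies $(Q^\psi_G+S)v\in Y^r_p$, with
$$S=\Lambda_{-,G}^{-a}{\sum_k}'\tilde c_k\,r^+P_k\Lambda_+^{-a}e^+ .$$
We have $\|\tilde c_k\|_{C^\tau}\le Ch^{\min(\tau,1)}\|c_k\|_{C^\tau}$. By Corollary 2.3, the norms of $S$ in $Y^r_p$ and $Y^{r'}_p$ therefore tend to 0 with $h$. Theorem 3.2 now gives $v\in Y^r_p$.

At interior points the same Neumann series applies on $\mathbb R^n$, with an invertible Fourier multiplier having the principal symbol of $P^0$. Proposition 4.1 completes the proof. $\square$
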